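\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textnormal{(\alph*)},ref=\textnormal{(\alph*)}}

\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\ptime}{\textnormal{P}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\pspace}{\textnormal{PSPACE}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}

\begin{document}

\title[A short proof of PSPACE-completeness for the SMP]{A short proof of Steindl's criterion for PSPACE-complete subpower membership}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given finitely many tuples over a fixed finite semigroup $S$, the subpower membership problem (\smp) is to decide whether a designated one is a product of the others.
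Steindl proved that this problem is \pspace-complete if $S$ has elements $s,t,e$ such that $sts=se=s$, $te=t$, and $s$ does not generate a group.
We give a short proof that starts from the definition of \pspace.
Configurations of a Turing machine are treated as sets, multiplication by $s$ deletes an element from a set, and multiplication by $t$ inserts one.
We also derive Steindl's trichotomy for combinatorial Rees matrix semigroups with adjoined identity.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of Steindl's paper \cite{St} on the \emph{subpower membership problem} (\smp).
The problem goes back to Willard; see \cite{BKMS}.
For a fixed finite semigroup $S$ it reads as follows.

\medskip
\begin{tabular}{@{}ll}
\multicolumn{2}{@{}l}{$\smp(S)$}\\
Input: & $A\subseteq S^n$, $b\in S^n$\\
Problem: & Does the subsemigroup $\gen A$ of $S^n$ contain $b$?
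\end{tabular}
\medskip

Bulatov, Kozik, Mayr, and Steindl \cite{BKMS} placed $\smp(S)$ in \pspace{} and showed that this bound is attained by the full transformation semigroup $T_3$.
The general criterion is the following.

\begin{thm}[{Steindl \cite[Theorem 1.4]{St}}]\label{thm:main}
Suppose that a finite semigroup $S$ has elements $s,t,e$ with
\[ sts=s,\qquad se=s,\qquad te=t, \]
and that $\gen s$ is not a group. Then $\smp(S)$ is \pspace-complete.
\end{thm}

\noindent
The basic example is the Brandt monoid $B_2^1$, which consists of the four $2\times2$ matrix units, the zero matrix, and the identity matrix $e$.
There one takes $s=E_{12}$ and $t=E_{21}$.

The proof in \cite{St} reduces from quantified 3SAT.
Its generators run a binary counter, choose existential values, and check clauses, while control coordinates prescribe the order of these tasks.
Correctness is established through six claims, and the general case is reached by passing to $S\times S$.

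Other hardness proofs are known in related settings.
The one for $T_3$ in \cite{BKMS} starts from Kozen's composition problem and synchronizes two kinds of generators.
Fleischer and Kufleitner \cite{FK} treat the intersection problem for finite monoids by expressing corridor tilings through several families of languages recognized by $B_2^1$.
They trace the encoding of computations in powers of $B_2^1$ back to Beaudry, McKenzie, and Th\'erien \cite{BMT}.
For inverse semigroups, Fleischer, Stober, Thumm, and Wei\ss{} \cite{FSTW} reduce from nondeterministic constraint logic, whose hardness is a theorem of Hearn and Demaine \cite{HD}.

In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} without an intermediate complete problem and without structure theory of semigroups.
Apart from one initial tuple, all generators have the same form, and each performs one step of a Turing machine.
Two observations keep the argument short.
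First, the order of the generators needs no control, since an illegal step produces an entry $s^2$, from which there is no way back to $s$.
Second, a legal step never inserts an element that is already present, so we need to know nothing about $t^2$.

Two ingredients are borrowed.
The use of $s$ and $st$ as the values of a bit, with one spare coordinate for the initial tuple, comes from \cite{St}.
The description of a machine step as a deletion followed by an insertion is standard for safe Petri nets \cite{JLL,Es} and in propositional planning \cite{By}.
We use no theorem from these sources.

To state a consequence, let $I,\Lambda$ be finite nonempty sets and $P\in\{0,1\}^{\Lambda\times I}$.
The monoid $S_P^1$ consists of an identity $1$, a zero $0$, and the pairs $[i,\lambda]\in I\times\Lambda$.
The product $[i,\lambda][j,\mu]$ is $[i,\mu]$ if $P(\lambda,j)=1$, and $0$ otherwise.
As in \cite{St}, $P$ has \emph{one block} if the positions of its ones form a possibly empty rectangle $\Delta\times J$.
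Section~\ref{sec:rees} contains a full proof of the following trichotomy.

\begin{thm}[{Steindl \cite[Theorem 1.6]{St}}]\label{thm:tri}
The problem $\smp(S_P^1)$ is
\begin{enumerate}
\item\label{it:p} in \ptime{} if $P$ has no zero entry,
\item\label{it:np} \np-complete if $P$ has a zero entry and one block,
\item\label{it:pspace} \pspace-complete if $P$ does not have one block.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $S,s,t,e$ be as in the theorem, and let $S^1$ be $S$ with an identity adjoined.
We put $[m]:=\{1,\dots,m\}$ and regard tuples indexed by a finite set $V$ as maps $V\to S$.
Our only lemma is a well-known fact.

\begin{lma}\label{lma:square}
There are no $x,y\in S^1$ with $s=xs^2y$.
\end{lma}

\begin{proof}
Choose $\omega\ge1$ such that all $\omega$th powers in $S^1$ are idempotent.
Any equation $s=psq$ gives $s=p^\omega sq^\omega$, and hence $p^\omega s=s=sq^\omega$.
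Suppose $s=xs^2y$.
With $p=xs$ and $q=y$ we get $s=(xs)^\omega s=zs^2$ for some $z\in S^1$.
With $p=z$ and $q=s$ we then get $s=s^{\omega+1}$.
So $\gen s$ is a group, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To verify $b\in\gen A$, guess the factors one at a time and store only the current product.
Nondeterministic polynomial space equals \pspace{} by Savitch's theorem \cite{Sa}, so $\smp(S)$ is in \pspace.
We now reduce an arbitrary language $L$ in \pspace{} to $\smp(S)$.

\emph{Configurations as sets.}
Fix a one-tape Turing machine $M$ for $L$, with state set $Q$ disjoint from its tape alphabet $\Gamma$.
On input $w$ it uses only the cells $1,\dots,m$, where $m>|w|$ is given by a fixed polynomial in $|w|$.
As usual, we let $M$ erase its tape and return to cell $1$ before it enters its only accepting state.
Then $w\in L$ if and only if $M$ gets from the initial configuration $C_0$ for $w$ to one specific configuration $F$.

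Let $V$ be the set $[m]\times(Q\cup\Gamma)$ together with one extra point $*$.
We identify the configuration with tape $\gamma_1\cdots\gamma_m$, state $q$, and head position $i$ with the set
\[ \{(1,\gamma_1),\dots,(m,\gamma_m),(i,q)\}\subseteq V. \]
A \emph{move} is a pair $(X,Y)$ of sets
\[ X=\{(i,q),(i,\gamma)\},\qquad Y=\{(j,q'),(i,\gamma')\}\qquad(i,j\in[m]) \]
such that $M$, on reading $\gamma$ in cell $i$ and state $q$, writes $\gamma'$ and goes to cell $j$ and state $q'$.
This move applies to a configuration $C$ exactly when $X\subseteq C$, and then it leads to $(C\setminus X)\cup Y$.
The union is disjoint, because $C\setminus X$ contains no state and no symbol for cell $i$.

\emph{Sets as tuples.}
For $C\subseteq V$ and $z\in\{s,t\}$ define $\code C,z_C\in S^V$ by
\[
\code C(v):=\begin{cases} st&\text{if } v\in C,\\ s&\text{otherwise,}\end{cases}
\qquad
z_C(v):=\begin{cases} z&\text{if } v\in C,\\ e&\text{otherwise.}\end{cases}
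\]
Right multiplication by $e$ fixes $s$ and $st$, and $st\cdot s=s$.
Thus for all $C,X,Y\subseteq V$,
\begin{align}
&\code C\,s_X=\code{C\setminus X} &&\text{if } X\subseteq C,\label{eq:del}\\
&\code C\,s_X\text{ has an entry } s^2 &&\text{if } X\not\subseteq C,\label{eq:bad}\\
&\code C\,t_Y=\code{C\cup Y} &&\text{if } Y\cap C=\varnothing.\label{eq:ins}
\end{align}
In particular, \eqref{eq:del} and \eqref{eq:ins} show that
\begin{equation}\label{eq:step}
\code C\,s_Xt_Y=\code{C'}\quad\text{whenever the move $(X,Y)$ leads from $C$ to $C'$.}
\end{equation}

\emph{The reduction.}
Let
\[ A:=\{\code{C_0}\}\cup\{s_Xt_Y\mid (X,Y)\text{ is a move}\},\qquad b:=\code F. \]
Since $M$ is fixed, this instance has $O(m)$ tuples of length $O(m)$ and is computable from $w$ in logarithmic space.
We claim that $w\in L$ if and only if $b\in\gen A$.

The $(\Rightarrow)$ direction follows by applying \eqref{eq:step} along the accepting computation.

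For the $(\Leftarrow)$ direction write $b$ as a product of generators.
One of them is $\code{C_0}$.
Otherwise the coordinate $*$ shows that $s$ is a power of $e$, and $se=s$ gives $s^2=s$, contrary to Lemma~\ref{lma:square}.
Split the product at the last occurrence of $\code{C_0}$ and multiply it on the right by $s_F$.
As $b\,s_F=\code\varnothing$ by \eqref{eq:del}, we obtain
\[ u\;\code{C_0}\;s_{X_1}t_{Y_1}\cdots s_{X_\ell}t_{Y_\ell}\;s_F=(s,\dots,s) \]
for some $u\in(S^1)^V$ and moves $(X_1,Y_1),\dots,(X_\ell,Y_\ell)$, where $\ell\ge0$.
By Lemma~\ref{lma:square}, no product of consecutive factors on the left has an entry $s^2$.

Suppose that $r\le\ell$ and that the first $r-1$ moves lead from $C_0$ to a configuration $C_{r-1}$.
By \eqref{eq:step}, $\code{C_{r-1}}\,s_{X_r}$ is a product of consecutive factors.
Hence $X_r\subseteq C_{r-1}$ by \eqref{eq:bad}, and the $r$th move applies as well.
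By induction, $M$ reaches a configuration $C_\ell$.
The same argument for $\code{C_\ell}\,s_F$ gives $F\subseteq C_\ell$.
Both sets have $m+1$ elements, so $C_\ell=F$ and $w\in L$.
\end{proof}

\section{Rees matrix semigroups with adjoined identity}
\label{sec:rees}

This section is not needed for Theorem~\ref{thm:main}.
Part~\ref{it:pspace} of Theorem~\ref{thm:tri} is an application of that theorem, and we add the other parts for completeness.
The arguments for \ref{it:np} and \ref{it:pspace} follow \cite{BKMS,St}.
For \ref{it:p}, which \cite{St} deduces from the results on bands in \cite{Bands}, a direct greedy algorithm suffices.
We call a tuple $a$ \emph{active} at a coordinate $v$ if $a(v)\ne1$.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
\ref{it:p}
Let $A,b$ be an instance.
A generator $a$ with $a(v)\ne1=b(v)$ or $a(v)=0\ne b(v)$ for some $v$ cannot be a factor of $b$.
Discard all such generators, and reject if none remains.
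Let $W:=\{v\mid b(v)\in I\times\Lambda\}$.

Start with $c:=(1,\dots,1)$ and $U:=W$.
Call $a\in A$ \emph{useful} if it is active at some $v\in U$, and $a(v)$ has the same first index as $b(v)$ for every such $v$.
While a useful $a$ exists, replace $c$ by $ca$ and remove from $U$ the coordinates where $a$ is active.
This takes at most $n$ rounds.
Compute $d$ dually, with second indices and left multiplication.
Accept if $b=c\,(\prod_{a\in A}a)\,d$, where the order of the middle factors is arbitrary.

Clearly acceptance implies $b\in\gen A$.
Conversely let $b=a_1\cdots a_k$ with all $a_r\in A$.
As long as $U\ne\varnothing$, the first $a_r$ that is active somewhere in $U$ is useful.
So in the end $c(v)$ has the first index of $b(v)$ for all $v\in W$, and dually $d(v)$ has its second index.
Since there are no zero divisors, the tested equation holds on $W$.
It also holds elsewhere: if $b(v)=1$, no generator is active at $v$, and if $b(v)=0$, some $a_r(v)$ is $0$.

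\ref{it:np}
It is \np-complete to decide whether a family $\mathcal F$ of subsets of a finite nonempty set $V$ has a subfamily that partitions $V$ \cite{Ka}.
Choose $s=[i,\lambda]$ with $P(\lambda,i)=0$, and define $s_X$ as in Section~\ref{sec:main} with $e=1$.
Since $s^2=0$, the tuples $s_X$ for $X\in\mathcal F$ generate $(s,\dots,s)$ exactly when such a subfamily exists.
This proves \np-hardness.

For membership in \np{} we shorten any product $b=a_1\cdots a_k$ to at most $2n+1$ factors.
Mark $a_1$, and for each coordinate $v$ mark at most two factors as follows.
\begin{itemize}
\item If $b(v)=0$, mark a factor with entry $0$ at $v$, or else two factors that are adjacent among those active at $v$ and whose entries multiply to $0$.
\item If $b(v)\in I\times\Lambda$, mark the first and the last factor active at $v$.
\end{itemize}
Deleting the unmarked factors preserves the entries $0$ and $1$ of the product.
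At any other coordinate the active entries $[i_1,\lambda_1],\dots,[i_r,\lambda_r]$ satisfy $\lambda_1,\dots,\lambda_{r-1}\in\Delta$ and $i_2,\dots,i_r\in J$.
So the marked ones still multiply to $[i_1,\lambda_r]$.

\ref{it:pspace}
Some zero entry of $P$ lies in a nonzero row and a nonzero column, say $P(\lambda,j)=0$ and $P(\lambda,i)=P(\mu,j)=1$.
For $s:=[j,\lambda]$ and $t:=[i,\mu]$ we have $sts=s$ and $s^2=0$.
Theorem~\ref{thm:main} applies with $e:=1$.
\end{proof}

\section{Conclusion}

The reduction in Section~\ref{sec:main} produces very restricted instances.
The numbers of generators and of coordinates are linear in the space bound of the machine.
Every generator but one has at most four entries different from $e^2$.
Thus Theorem~\ref{thm:main} remains true when the \smp{} is confined to such inputs.

The method needs a bit that can be set and cleared repeatedly and that can be left untouched in both of its states.
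It gives no information when $S$ lacks suitable elements $s,t,e$.
We do not know the answer to the following question, which is related to the problems on Rees matrix semigroups over groups posed in \cite{St}.

\begin{prb}
Does $\smp(S)$ belong to \np{} for every finite semigroup $S$ that fails the hypothesis of Theorem~\ref{thm:main}?
\end{prb}

\end{document}
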